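# Moving the evaluation point: a short proof that polynomial, shuffle and infiltration automata recognise effective prevarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemente proved that polynomial, shuffle and infiltration automata recognise effective prevarieties, and hence that their commutativity problem is decidable. We give a one-page proof whose only external ingredient is Hilbert's basis theorem. It uses no products of series, no algebras of series and no coinduction. The key observation is that a right derivative acts on the point at which the automaton evaluates its configurations. The method also covers Clemente's later generalisation to other product rules, and it decides the whole syntactic congruence of a recognised series.

## 1. The theorem and its known proofs

A *series* over a finite alphabet $\Sigma$ is a function $f:\Sigma^*\to\mathbb Q$. It is *commutative* if permuting the letters of $w$ never changes $f(w)$. Its left and right derivatives by a letter $a$ are
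$$(L_af)(w)=f(aw),\qquad (R_af)(w)=f(wa).$$
A class of finitely presented series is an *effective prevariety* if it is effectively closed under linear combinations and under all $L_a$ and $R_a$, and has decidable equality.

**Theorem 1** (Clemente [4, Theorems 1 and 2]). *Polynomial automata, shuffle automata and infiltration automata each recognise an effective prevariety. Commutativity is decidable in every effective prevariety, and so for these three models.*

### Previous proofs

The main work in [4] is closure under right derivatives. For each of the three models, that paper:

1. defines a product of series;
2. shows that the semantics of automata is a homomorphism for this product;
3. identifies the recognised series with the members of finitely generated algebras of series closed under left derivatives;
4. proves a product rule for right derivatives, by coinduction in two of the three cases;
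5. builds a new finitely generated algebra containing the right derivative.

For shuffle automata it remarks, after its Lemma 12: "We do not know how to establish this without shuffle-finite series, since it is not clear how transitions for the new automaton should be defined." Decidability of equality is quoted from [1] and [3] for two models and proved separately for the third.

The only later proof I know is Clemente's [6, Appendix B]. It treats an infinite family of products uniformly, within a theory of coinductively defined products, their algebras of series, and automata on terms modulo the algebra axioms. My comparison with [6] concerns this framework, not the individual lines of its appendix.

### What is new

Step 2 below replaces all five stages, for all three models, by three explicit formulas. Two follow at once from the definition of the automaton. The third needs only the fact that a commutator of derivations is a derivation, and it supplies the transitions asked for in the quotation.

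The other steps are known, and I prove them in full. Step 3 is the ideal-chain method of [8, 1, 3, 4], run once for all three models. Step 4 is the swap-and-rotate argument of [4]; see also [2].

The model for Step 2 is the classical fact that a right derivative of a weighted automaton changes only its final vector. The shuffle construction is the variational system of control theory [7]. Its new variables correspond to the generators adjoined in [4, Lemma 12].

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 recovers the extensions and complexity statements in [4, 6] that accompany it. It also proves the following stronger decidability result, which I have not found in the literature.

**Theorem 2.** *Given an automaton of any of the three kinds, recognising $f$, and two words $u,u'$, one can decide whether $f(sut)=f(su't)$ for all words $s,t$.*

Thus one can decide whether $f$ factors through a given finitely presented quotient of $\Sigma^*$. Commutativity is the case of the relations $ab=ba$. For shuffle automata, commutativity in a subalphabet was treated in [5].

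## 2. The automata

An *automaton* consists of:

- variables $x=(x_1,\dots,x_k)$;
- a tuple $v_a\in\mathbb Q[x]^k$ for each letter $a$;
- an initial polynomial $p\in\mathbb Q[x]$;
- a point $c\in\mathbb Q^k$.

Its *type* determines how the transitions $\Delta_ax_i=v_{a,i}$ extend to a linear operator on $\mathbb Q[x]$:

| type | $\Delta_aq$ | resulting value of $\Delta_a(qr)$ |
|---|---|---|
| Hadamard | $q(v_a)$ | $\Delta_aq\cdot\Delta_ar$ |
| infiltration | $q(x+v_a)-q$ | $\Delta_aq\cdot r+(q+\Delta_aq)\cdot\Delta_ar$ |
| shuffle | $\sum_i v_{a,i}\,\partial q/\partial x_i$ | $\Delta_aq\cdot r+q\cdot\Delta_ar$ |

These are the operators of [4]. They are the unique extensions for which, respectively, $\Delta_a$ is an endomorphism, $1+\Delta_a$ is an endomorphism, and $\Delta_a$ is a derivation.

Put $\Delta_{a_1\cdots a_n}=\Delta_{a_n}\cdots\Delta_{a_1}$. The automaton recognises the series
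$$[p,c](w)=(\Delta_wp)(c).$$

Two facts can be read off the table.

**(A)** Adjoining new variables, with any transitions, does not change $\Delta_a$ on $\mathbb Q[x]$.

**(B)** $\Delta_a(qr)$ lies in the ideal generated by $r$ and $\Delta_ar$.

*Conventions.* In [4] the initial polynomial is a variable. To put an automaton in that form, adjoin a variable $z$ with $\Delta_az=\Delta_ap$, give it the coordinate $p(c)$, and start from $z$.

A *polynomial automaton* with the same data outputs $p(v_{a_n}(\cdots v_{a_1}(c)\cdots))$ on $a_1\cdots a_n$. This is the value of the Hadamard automaton on the reversed word. Reversal exchanges $L_a$ with $R_a$ and preserves linear combinations, equality and commutativity. So it suffices to treat the three types in the table.

## 3. Proof of Theorem 1

**Step 1: linear combinations and left derivatives.** Place two automata of the same type side by side, on disjoint variables. By (A),
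$$\lambda[p,c]+\mu[p',c']=[\lambda p+\mu p',\,(c,c')].$$
By definition, $L_a[p,c]=[\Delta_ap,c]$.

**Step 2: right derivatives.** Fix a letter $a$ and put $e=v_a(c)\in\mathbb Q^k$. We have
$$[p,c](wa)=(\Delta_aq)(c),\qquad\text{where } q=\Delta_wp.$$
For the Hadamard type the right side is $q(e)$. For the infiltration type it is $q(c+e)-q(c)$. Hence, respectively,
$$R_a[p,c]=[p,e],\qquad\qquad R_a[p,c]=[p,c+e]-[p,c].$$
The difference is recognised by Step 1.

For the shuffle type, take new variables $y=(y_1,\dots,y_k)$ and the derivation $d=\sum_i y_i\,\partial/\partial x_i$. Then $(\Delta_aq)(c)=(dq)(c,e)$. Give the new variables the transitions
$$\Delta_by_i=d\,v_{b,i}\qquad(b\in\Sigma).\tag{1}$$
The commutator $\Delta_bd-d\Delta_b$ is a derivation. By (1) it kills every $x_i$, so it kills $\mathbb Q[x]$. Since each $\Delta_b$ preserves $\mathbb Q[x]$, we get $d\Delta_wp=\Delta_wdp$. Therefore
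$$R_a[p,c]=[dp,\,(c,e)].$$

**Step 3: equality.** By Step 1 it suffices to decide whether $[p,c]=0$. Let $I_n$ be the ideal generated by the $\Delta_wp$ with $|w|\le n$. By Hilbert's basis theorem, every ascending chain of ideals of $\mathbb Q[x]$ stabilises, so $I_{n+1}=I_n$ for some $n$. Exhaustive search finds such an $n$: enumerate pairs consisting of $n$ and a finite list of polynomial coefficients, until the list expresses each generator of $I_{n+1}$ in terms of those of $I_n$.

By (B), $\Delta_aI_n\subseteq I_{n+1}=I_n$ for every $a$. Since $p\in I_n$,
$$\Delta_wp\in I_n\quad\text{for every word } w.\tag{2}$$
So $[p,c]=0$ if and only if the finitely many generators of $I_n$ vanish at $c$.

Steps 1–3 show that each type recognises an effective prevariety.

**Step 4: commutativity.** In any effective prevariety one can test the finitely many equalities
$$L_af=R_af,\qquad L_aL_bf=L_bL_af\qquad(a,b\in\Sigma).$$
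They hold if $f$ is commutative. Conversely, the first lets us rotate a word, and the second lets us swap its first two letters. So for all words $s,t$,
$$f(s\,ab\,t)=f(ab\,ts)=f(ba\,ts)=f(s\,ba\,t).$$
Adjacent transpositions generate all permutations, so $f$ is commutative. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1 Proof of Theorem 2

By reversal, we again need only the three types in the table. Let $f=[p,c]$ and
$$h_s=\Delta_{su}p-\Delta_{su'}p,\qquad Z=\{q\in\mathbb Q[x] : [q,c]=0\}.$$
Since $[h_s,c](t)=f(sut)-f(su't)$, we must decide whether every $h_s$ lies in $Z$.

The set $Z$ is an ideal. Indeed, $Z$ is stable under every $\Delta_a$, so by (B) the ideal it generates is stable too. That ideal vanishes at $c$, so it is contained in $Z$.

In Steps 1 and 2, the new transitions and the new initial polynomial do not depend on the old points. The new point is a polynomial function of the old ones. Iterating these steps, we compute transitions $\Delta'$, a polynomial $p'$ and a polynomial map $\varphi$ such that
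$$[p,\xi](su)-[p,\xi](su')=(\Delta'_sp')(\varphi(\xi))$$
for all words $s$ and all $\xi\in\mathbb Q^k$. In other words, $h_s=(\Delta'_sp')\circ\varphi$.

Compute the number $n$ of Step 3 for $\Delta'$ and $p'$. Substituting $\varphi$ in (2) shows that every $h_s$ lies in the ideal generated by those with $|s|\le n$. It therefore suffices to test these finitely many polynomials for membership in $Z$, which Step 3 does. ∎

### 4.2 Other product rules

**Mixed automata.** In [4, §V-B] each letter has its own type. Our proof applies once we know that (1) gives $\Delta_bd=d\Delta_b$ on $\mathbb Q[x]$ also for Hadamard and infiltration letters $b$. This follows from the chain rule $d(q(g))=(dq)(g,dg)$, with $g=v_b$ and $g=x+v_b$ respectively.

**The rules of [6].** There, configurations are polynomials without constant term, and each linear operator $\Delta=\Delta_b$ obeys a fixed rule
$$\Delta(qr)=\alpha\,qr+\beta\,(q\,\Delta r+r\,\Delta q)+\gamma\,\Delta q\,\Delta r,\qquad \alpha\gamma=\beta(\beta-1).$$
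Facts (A) and (B) still hold; in (B), split off the constant term of $q$ first. So Steps 1, 3 and 4 are unchanged. For Step 2, keep $e$, $d$ and the transitions (1). Since $\gamma=0$ forces $\beta\in\{0,1\}$, there are three cases.

- **$\gamma\ne0$.** The rule says that $\beta+\gamma\Delta_a$ is multiplicative, so this operator is the substitution $x\mapsto\beta x+\gamma v_a$. Hence
$$R_a[p,c]=\gamma^{-1}\big([p,\beta c+\gamma e]-\beta[p,c]\big).$$

- **$\gamma=0$, $\beta=1$.** The rule says that each $\Delta_b+\alpha$ is a derivation. Adding a scalar does not change a commutator, so $\Delta_b$ commutes with $d$ as before. Hence
$$R_a[p,c]=[dp,(c,e+\alpha c)]-\alpha[p,c].$$

- **$\gamma=\beta=0$.** The rule says that $\Delta_b$ multiplies monomials of degree at least two by $\alpha$. Thus $\Delta_bd=d\Delta_b$ holds on these monomials, because $d$ preserves degree, and it holds on each $x_i$ by (1). Also $\Delta_aq=\alpha q+(dq)(0,v_a-\alpha x)$. Hence
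$$R_a[p,c]=[dp,(0,e-\alpha c)]+\alpha[p,c].$$

So Theorem 1 holds for every such rule.

### 4.3 Complexity

As in [4], the complexity statements rest on two published bounds. Zeroness of polynomial automata is Ackermann-complete [1], and equality of shuffle automata is in 2-EXPSPACE [3, Theorem 1].

The first bound transfers to infiltration automata. The Hadamard operator for $x+v_a$ is $1$ plus the infiltration operator for $v_a$. So the two families $(\Delta_w)_w$ have the same linear span, and one series is zero exactly when the other is.

Step 4 reduces commutativity to $O(|\Sigma|^2)$ zeroness tests. With polynomials written as lists of monomials, the reduction takes polynomial time for the shuffle type and elementary time for the other two.

Conversely, zeroness reduces to commutativity. Let $f=[p,c]$, and check first that $f(\varepsilon)=0$. Add a letter $\#$ that acts on $\mathbb Q[x]$ as the identity for the Hadamard type and as zero for the other types. Add a variable $z$ with coordinate $0$ and transitions $\Delta_\#z=p$ and $\Delta_az=0$ for $a\in\Sigma$. Let $g$ be the series recognised from $z$.

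Every value of $g$ is zero or a value of $f$, so $f=0$ implies that $g=0$ is commutative. If $g$ is commutative, then $f(w)=g(\#w)=g(w\#)=0$ for every nonempty $w\in\Sigma^*$, so $f=0$.

Hence commutativity is Ackermann-complete for polynomial and infiltration automata, and is in 2-EXPSPACE for shuffle automata. This includes Theorems 4 and 7 of [4].
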